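\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Neumaier graphs with diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Neumaier graph is a non-complete edge-regular graph with a regular clique. Its diameter is two or three, and only a few examples of diameter three have been known. We show that there are infinitely many, by constructing one from each Hadamard matrix of order at least 32. The main ingredient is a 2-fold cover of a complete graph whose signed adjacency matrix has two eigenvalues. Each of our graphs has exactly one regular clique, and the proportion of pairs of vertices at distance three tends to one.
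\end{abstract}

\section{Introduction}
In 1981, Arnold Neumaier \cite{N} asked whether an edge-regular graph with a regular clique must be strongly regular. In 2018, Gary Greaves and Jack Koolen \cite{GK1} showed that it need not be. The non-complete edge-regular graphs with a regular clique are now called Neumaier graphs, and one would like to know how far from strongly regular they can be. The diameter is a first test. A connected non-complete strongly regular graph has diameter two, whereas a regular clique only forces the diameter to be at most three.

Diameter three does occur: Evans's thesis \cite{E} contains an example on 24 vertices. However, as Jazaeri points out in \cite{J1} and \cite{J2}, few examples are known. To our knowledge it has remained open whether there are infinitely many. The usual methods cannot produce them, since a Neumaier graph has diameter two as soon as it is vertex-transitive or has a partition into regular cliques.

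We prove that each Hadamard matrix of order $h\geq 32$ gives a Neumaier graph of diameter three, with valency $5h^2/2-1$ and a regular clique of size $h^2/2+2$. As $h$ grows, almost all pairs of vertices in these graphs are at distance three. Their spectral gap is at most one. Moreover, they can be disconnected by deleting fewer than $8h$ vertices, while the connectivity of a connected strongly regular graph equals its valency \cite{BM}. All of our graphs have nexus one, and we do not settle the corresponding question for larger nexus. We finish with some examples and open questions.

The closest earlier work is the second construction of Greaves and Koolen \cite{GK2}. They take several copies of a distance-regular antipodal cover of a complete graph, and join fibers together to form cliques. Evans, Goryainov, Konstantinova and Mednykh \cite{EGKM} extended this to edge-regular graphs with a partition into perfect codes. We borrow from these papers the idea of turning a perfect code into a clique. They do this for every code in a partition, which keeps the graph regular and also forces diameter two. We do it for a single code, so we must supply the missing valency at every other vertex without creating a large clique. For further constructions of Neumaier graphs see \cite{ACDKZ}, \cite{ACDKV}, \cite{EGP}, \cite{EGRZ} and \cite{GT}.

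The covers that we use are classical. They correspond to the regular two-graphs studied by Taylor \cite{T}, and are the index two case of the covers studied by Godsil and Hensel \cite{GH}. The passage from Hadamard matrices to strongly regular graphs goes back to Goethals and Seidel \cite{GS}. We include proofs of the few facts about these objects that we need.

\section{Structure of Neumaier graphs}
All graphs are finite and simple. We call a graph \textbf{$\lambda$-uniform} if each of its edges lies in exactly $\lambda$ triangles. A regular $\lambda$-uniform graph with at least one edge is \textbf{edge-regular}. A clique $C$ is \textbf{regular} if every vertex outside $C$ has the same number $e>0$ of neighbors in $C$, and $e$ is its \textbf{nexus}. A \textbf{Neumaier graph} with \textbf{parameters} $(v,k,\lambda;e,s)$ is a non-complete, $k$-regular, $\lambda$-uniform graph on $v$ vertices which has a regular clique of size $s$ and nexus $e$.

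A vertex of a regular clique is within distance two of every vertex. Every other vertex has a neighbor in the clique, so a Neumaier graph has diameter at most three.

A \textbf{perfect code} in a graph $G$ is a coclique $C$ such that each vertex outside $C$ has exactly one neighbor in $C$. We write $G^C$ for the graph obtained from $G$ by joining every two vertices of $C$. The following variant of the construction in \cite{GK2} and \cite{EGKM} uses only one code.

\begin{lemma}\label{code}
Let $G$ be a $\lambda$-uniform graph on $v$ vertices with a perfect code $C$ of size $\lambda+2$. Suppose that the vertices of $C$ have valency $k-\lambda-1>0$, and that all other vertices have valency $k$. Then $G^C$ is a Neumaier graph with parameters $(v,k,\lambda;1,\lambda+2)$. If $G$ is disconnected, then $G^C$ has diameter three and $C$ is its only regular clique.
\end{lemma}

\begin{proof}
Each vertex of $C$ gains $\lambda+1$ neighbors, so $G^C$ is $k$-regular. It is not complete, and $C$ is a regular clique with nexus one. If a triangle contains a new edge, then its third vertex has two neighbors in $C$, and so belongs to $C$. Hence each new edge lies in exactly $|C|-2=\lambda$ triangles, and no old edge lies in a new triangle. This proves the first claim.

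Now suppose that $G$ is disconnected. As $C$ is a coclique whose vertices have positive valency, every component of $G$ has a vertex outside $C$. Vertices outside $C$ have the same neighbors in $G^C$ as in $G$. So if two of them lie in different components of $G$, they are at distance three in $G^C$. It follows that every vertex outside $C$ is at distance three from some vertex, and therefore lies in no regular clique. Finally, a proper subset $C'$ of $C$ is not a regular clique, since a neighbor in $G$ of a vertex of $C\setminus C'$ has no neighbor in $C'$.
\end{proof}

Our task is thus to find $\lambda$-uniform graphs with these two valencies and with perfect codes much smaller than $\lambda+2$. We can then take $G$ to be a disjoint union of such graphs.

\section{Signings with two eigenvalues}
A \textbf{signing} of the complete graph $K_n$ is a symmetric $n\times n$ matrix $S$ with zero diagonal and all other entries $\pm1$. It determines a 2-fold \textbf{cover} $T$ of $K_n$. The vertices of $T$ are the pairs $(x,\varepsilon)$ with $x\in V(K_n)$ and $\varepsilon=\pm1$, and
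\[(x,\varepsilon)\sim(y,\delta)\quad\text{if and only if}\quad S_{x,y}=\varepsilon\delta.\]
The cover has valency $n-1$. The two vertices $(x,\pm1)$ form the \textbf{fiber} of $x$, and each fiber is a perfect code.

If $S$ has only two eigenvalues then $S^2$ is a linear combination of $S$ and $I$. This is enough to count the triangles of the cover.

\begin{prop}\label{cover}
(See \cite{T}, \cite{GH}.) If $S^2=aS+(n-1)I$, then $T$ is $\lambda$-uniform with $\lambda=(n-2+a)/2$.
\end{prop}

\begin{proof}
Let $(x,\varepsilon)$ and $(y,\delta)$ be adjacent. They have no common neighbor in the fibers of $x$ and $y$. For any other $z$, they have one common neighbor in the fiber of $z$ if $\varepsilon S_{x,z}=\delta S_{z,y}$, and none otherwise. Since $\varepsilon\delta=S_{x,y}$, the number of common neighbors is
\[\sum_{z\neq x,y}\frac{1+S_{x,y}S_{x,z}S_{z,y}}{2}=\frac{n-2+S_{x,y}(S^2)_{x,y}}{2}=\frac{n-2+a}{2}.\qedhere\]
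\end{proof}

\section{Graphs from Hadamard matrices}\label{had}
Let $H$ be a symmetric Hadamard matrix of order $n\geq4$, with rows and columns indexed by $\{0,\dots,n-1\}$. We call $H$ \textbf{standard} if every entry of its diagonal and of row $0$ is $1$. Given a standard matrix $H$, we put $\lambda=n/2$ and define three graphs.
\begin{itemize}
\item $T$ is the cover of $K_n$ given by the signing $S=I-H$. We call the vertices $(0,\pm1)$ its \textbf{poles}.
\item $X$ has vertex set $\{1,\dots,n-1\}$, with $x\sim y$ when $H_{x,y}=-1$.
\item $P$ is the direct product of $X$ and $K_4$. Its vertices are the triples $(x,\varepsilon,\eta)$ with $x\in V(X)$ and $\varepsilon,\eta\in\{\pm1\}$. We have $(x,\varepsilon,\eta)\sim(y,\delta,\zeta)$ when $x\sim y$ in $X$ and $(\varepsilon,\eta)\neq(\delta,\zeta)$.
\end{itemize}

\begin{lemma}\label{pieces}
Let $H$ be a standard Hadamard matrix of order $n=2\lambda$. Then
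\begin{enumerate}
\item[(a)] $T$ is $\lambda$-uniform with valency $2\lambda-1$.
\item[(b)] $P$ is $\lambda$-uniform with valency $3\lambda$.
\item[(c)] For $x,y\neq0$, the vertices $(x,\varepsilon)$ and $(y,\varepsilon)$ are adjacent in $T$ exactly when $x\sim y$ in $X$. The only pole adjacent to $(x,\varepsilon)$ is $(0,-\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $H^2=nI$ we get $S^2=2S+(n-1)I$, so (a) follows from Proposition \ref{cover}.

Let $x$ and $y$ be distinct and non-zero. Rows $0$, $x$ and $y$ of $H$ are pairwise orthogonal, hence
\[\sum_z\frac{1-H_{x,z}}{2}=\frac n2,\qquad \sum_z\frac{(1-H_{x,z})(1-H_{y,z})}{4}=\frac n4.\]
The terms with $z=0$ vanish. So $X$ has valency $\lambda$, and any two of its vertices have $\lambda/2$ common neighbors. Since $K_4$ is 2-uniform with valency three, (b) follows.

Part (c) holds because $S_{x,y}=-H_{x,y}$ for $x\neq y$, and in particular $S_{0,x}=-1$.
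\end{proof}

We will want the chromatic number of $X$ to be small compared with $n$. The following matrices are well known, see \cite{GS}.

\begin{lemma}\label{color}
If there is a Hadamard matrix of order $h\geq2$, then there is a standard Hadamard matrix of order $h^2$ whose graph $X$ has a proper coloring with $2h-1$ colors.
\end{lemma}

\begin{proof}
Let $K$ be a Hadamard matrix of order $h$, normalized so that row $0$ and column $0$ consist of ones. Define
\[H_{(a,b),(c,d)}=K_{a,d}K_{c,b}.\]
This matrix is symmetric, and its diagonal and row $(0,0)$ consist of ones. The inner product of rows $(a,b)$ and $(a',b')$ is $(KK^T)_{a,a'}(K^TK)_{b,b'}$. So $H$ is a standard Hadamard matrix, with $(0,0)$ in the role of $0$.

Give the vertex $(a,b)$ the color $(a,K_{a,b})$. If $(a,b)$ and $(a,d)$ have the same color, then the corresponding entry of $H$ is $K_{a,d}K_{a,b}=1$, so they are not adjacent. The color $(0,-1)$ is not used.
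\end{proof}

\section{Neumaier graphs of diameter three}
Suppose we glue two copies of $T$ together at their poles. The poles then have valency $4\lambda-2$, so Lemma \ref{code} asks for $k=5\lambda-1$. The other vertices have valency $2\lambda-1$. They are short by $3\lambda$, which is exactly the valency of $P$. There are $4(n-1)$ of them, which is exactly the order of $P$.

We cannot simply lay $P$ over these vertices, since this would create repeated edges and unwanted triangles. Our main lemma removes both by passing to a cyclic cover.

\begin{lemma}\label{main}
Let $H$ be a standard Hadamard matrix of order $n=2\lambda$, and suppose that $X$ has a proper coloring with $m$ colors. For each integer $p\geq2m$ there is a $\lambda$-uniform graph $G_p$ on $2p(2n-1)$ vertices with a perfect code of size $2p$. The vertices of the code have valency $4\lambda-2$, and all other vertices have valency $5\lambda-1$.
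\end{lemma}

\begin{proof}
Let $c:V(X)\rightarrow\{0,\dots,m-1\}$ be a proper coloring, and define
\[f(x,\varepsilon,\eta)=\begin{cases}c(x)&\text{if }\varepsilon\eta=1,\\ c(x)+m&\text{if }\varepsilon\eta=-1.\end{cases}\]
The graph $G_p$ has $2p$ \textbf{poles} $(i,\varepsilon)$ and $4p(n-1)$ \textbf{ordinary} vertices $(i,x,\varepsilon,\eta)$, where $i\in\mathbb{Z}_p$, $x\in V(X)$ and $\varepsilon,\eta\in\{\pm1\}$. In both cases we call $i$ the \textbf{index} of the vertex. The \textbf{level} of the ordinary vertex $(i,x,\varepsilon,\eta)$ is
\[i-f(x,\varepsilon,\eta)\in\mathbb{Z}_p.\]
There are two kinds of edges.
\begin{itemize}
\item For each $i$ and $\eta$ we place a \textbf{red} copy of $T$, in which $(i,\varepsilon)$ plays the role of $(0,\varepsilon)$ and $(i,x,\varepsilon,\eta)$ plays the role of $(x,\varepsilon)$.
\item Forgetting the index gives a bijection from the vertices of any one level to $V(P)$. Using this bijection we place a \textbf{blue} copy of $P$ on each level.
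\end{itemize}

Distinct red copies of $T$ share only poles, and no two poles are adjacent. So every red triangle lies in a single copy of $T$. The blue copies of $P$ are disjoint. By Lemma \ref{pieces}, the red graph and the blue graph are both $\lambda$-uniform.

\medskip
\textbf{Claim.} Let $u$ and $w$ be distinct ordinary vertices of the same level. Then they are not joined by a red edge. If they are joined by a blue edge, then they have no common neighbor in the red graph.

\medskip
The lemma follows from this claim. First, no pair of vertices is joined in both colors. Next, a triangle with two blue edges lies in a single level, so its third edge is not red. A triangle with two red edges and one blue edge is excluded by the second part of the claim. Hence every triangle is monochromatic, and $G_p$ is $\lambda$-uniform. A pole lies in two copies of $T$ and on no blue edge, so it has valency $2(2\lambda-1)$. An ordinary vertex lies in one copy of $T$ and one copy of $P$, so it has valency $(2\lambda-1)+3\lambda$. It is adjacent to exactly one pole, so the poles form a perfect code.

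\medskip
\textbf{Proof of Claim.} The ends of a red edge have the same index, so we may assume that $u=(i,x,\varepsilon,\eta)$ and $w=(i,y,\delta,\zeta)$. Since their levels agree,
\[f(x,\varepsilon,\eta)\equiv f(y,\delta,\zeta)\pmod p.\]
Both sides lie in $\{0,\dots,2m-1\}$ and $p\geq2m$, so they are equal. Thus $c(x)=c(y)$ and $\varepsilon\eta=\delta\zeta$. In particular $x$ and $y$ are not adjacent in $X$. So $u$ and $w$ are not joined by a blue edge, which proves the second part of the claim.

For the first part there are two cases. If $\eta\neq\zeta$, then $u$ and $w$ lie in different copies of $T$. If $\eta=\zeta$, then also $\varepsilon=\delta$, and Lemma \ref{pieces}(c) applies. In neither case are they joined by a red edge.
\end{proof}

Since $p$ may be any integer from $2m$ onward, we can combine these graphs to get a code of exactly the size we need.

\begin{theorem}\label{thm}
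Let $h\geq32$ be the order of a Hadamard matrix, and let $\lambda=h^2/2$. There is a Neumaier graph $\Gamma$ of diameter three with parameters
\[(v,k,\lambda;e,s)=\big((\lambda+2)(4\lambda-1),\ 5\lambda-1,\ \lambda;\ 1,\ \lambda+2\big).\]
It has the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ has exactly one regular clique $C$.
\item[(b)] Each vertex outside $C$ is within distance two of fewer than $32v/h$ vertices.
\item[(c)] $\Gamma$ can be disconnected by deleting $8h-4$ vertices.
\item[(d)] The second largest eigenvalue of $\Gamma$ is at least $k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the matrix of order $n=h^2$ from Lemma \ref{color}. Then Lemma \ref{main} provides a graph $G_p$ for every $p\geq4h-2$. As $h$ is even, $(\lambda+2)/2=h^2/4+1$ is an integer. As $h\geq32$, it is at least $8h+1>2(4h-2)$. So we may write
\[\frac{\lambda+2}{2}=p_1+\dots+p_r,\]
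where $r\geq2$, $p_1=\dots=p_{r-1}=4h-2$, and $4h-2\leq p_r<8h-4$.

Let $G$ be the disjoint union of $G_{p_1},\dots,G_{p_r}$, and let $C$ be the set of all poles. Then $G$ is disconnected and $\lambda$-uniform, it has $v=(\lambda+2)(2n-1)$ vertices, and $C$ is a perfect code of size $\lambda+2$. With $k=5\lambda-1$, the vertices of $C$ have valency $4\lambda-2=k-\lambda-1$ and all others have valency $k$. By Lemma \ref{code}, the graph $\Gamma=G^C$ is a Neumaier graph of diameter three with the stated parameters, and (a) holds.

Let $U_j$ be the set of ordinary vertices of $G_{p_j}$. A path of length at most two which starts in $U_j$ ends in $U_j\cup C$. Since $|C|\leq2n-1$ and $\lambda+2>h^2/2$, we have
\[|U_j\cup C|\leq(2p_j+1)(2n-1)<16h\cdot\frac{v}{\lambda+2}<\frac{32v}{h}.\]
This proves (b). Deleting the $2p_1=8h-4$ poles of $G_{p_1}$ separates $U_1$ from $U_2$, which proves (c).

Finally, each of $U_1$ and $U_2$ induces a $(k-1)$-regular graph, and there are no edges between them. So $k-1$ is an eigenvalue of multiplicity at least two of the subgraph induced by $U_1\cup U_2$. Now (d) follows by interlacing.
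\end{proof}

\begin{corollary}\label{cor}
There are infinitely many Neumaier graphs of diameter three. Moreover, there is a sequence of them, with regular cliques of size $s\rightarrow\infty$, in which the proportion of pairs of vertices at distance three is $1-O(s^{-1/2})$.
\end{corollary}

\begin{proof}
There is a Hadamard matrix of order $h$ whenever $h$ is a power of two. In Theorem \ref{thm} we have $s=h^2/2+2$, and the proportion of vertices lying in $C$ is $1/(2h^2-1)$. Now apply part (b).
\end{proof}

\section{Examples}

\subsection{The first graph of the family}
For $h=32$, Theorem \ref{thm} gives a Neumaier graph with parameters
\[(1052158,\ 2559,\ 512;\ 1,\ 514).\]
Here $p_1=126$ and $p_2=131$. The vertices outside the regular clique fall into two sets, of sizes $515592$ and $536052$. Every vertex of the first set is at distance three from every vertex of the second.

\subsection{A smaller graph from a symplectic form}
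A single graph $G_p$ can already give diameter three. Index the rows and columns of $H$ by $\mathbb{F}_{16}^2$, and let
\[H_{(a,b),(c,d)}=(-1)^{\mathrm{Tr}(ad+bc)},\]
where $\mathrm{Tr}$ is the trace to $\mathbb{F}_2$. This is a standard Hadamard matrix of order $256$. The $17$ lines through the origin give a proper coloring of $X$. So we may take $m=17$ and $p=65$ in Lemma \ref{main}, and Lemma \ref{code} turns $G_{65}$ into a Neumaier graph with parameters
\[(66430,\ 639,\ 128;\ 1,\ 130).\]
There is an ordinary vertex with index $i$ and level $j$ exactly when $i-j\in\{0,\dots,33\}$ modulo $65$. Choose $u$ with index $0$ and level $0$, and $w$ with index $34$ and level $31$. They differ in both index and level, so they are not adjacent. For the same reason, a common neighbor would have to be an ordinary vertex with the index of one and the level of the other. But $0-31$ and $34-0$ are both $34$ modulo $65$, so there is no such vertex. Hence $u$ and $w$ are at distance three.

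\subsection{Why one cover is not enough}
Suppose that each pair of poles lay in only one copy of $T$. Then Lemma \ref{code} would ask for $k=3\lambda$, and the blue graph would need valency $\lambda+1$. A $\lambda$-uniform graph of this valency is a disjoint union of cliques of size $\lambda+2$. Neumaier \cite[Theorem 1.1]{N} proved that every clique of the same size as a regular clique is itself regular. So every vertex would lie in a regular clique, and the diameter would be two. This is the situation in \cite{GK2}. The second copy of $T$ raises the missing valency far enough that a 4-partite graph can supply it.

\section{Further questions}
We have shown that Neumaier graphs of diameter three exist for infinitely many orders, and that they can be very poorly connected. Several related questions are left open.
\begin{itemize}
\item Are there infinitely many Neumaier graphs of diameter three with a given nexus $e\geq2$? In that case an edge with one end in the regular clique lies in $e-1$ triangles whose third vertex is also in the clique. So the graph that plays the role of $G$ is no longer uniform, and our construction does not apply.

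\item In a Neumaier graph with nexus one, the regular clique splits the vertices into $s$ equal parts, each consisting of a vertex of the clique and its neighbors outside the clique. So a proportion of at least $1/s$ of the ordered pairs are within distance two. Corollary \ref{cor} achieves $O(s^{-1/2})$. We do not know the correct exponent.

\item Our graphs have connectivity $O(\sqrt{k})$. Is there a sequence of Neumaier graphs with unbounded valency and bounded connectivity?
\end{itemize}

\end{document}
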